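\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Degree of commutativity with random generators]{Degree of commutativity of infinite groups with random generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, in any finitely generated group which is not virtually abelian, adding $k$ long random words to a generating set $X$ makes the proportion of commuting pairs $O(|X|/k)$ in every ball of positive radius. The order in $k$ is optimal. Hence, with no assumption on growth or residual finiteness, the infimum of the degree of commutativity over finite generating sets is positive if and only if the group is virtually abelian, and exceeds $5/8$ if and only if the group is abelian. We also give a bound for a prescribed generating set, valid at every radius, which implies the theorem of Antol\'in, Martino and Ventura.
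\end{abstract}

\maketitle

\section{Introduction}

For a non-empty finite subset $S$ of a group, write
$$
\cp(S)=\frac{|\{(u,v)\in S^2 \ : \ uv=vu\}|}{|S|^2}.
$$
When $S$ is a whole finite group, this number carries algebraic information. Gustafson~\cite{G} showed that a value above $5/8$ forces the group to be abelian. P.~M.~Neumann~\cite{N} showed that a value bounded away from zero forces a subgroup of bounded index with derived subgroup of bounded order. To ask the same questions about infinite groups, Antol\'in, Martino and Ventura~\cite{AMV} let $S$ run through the balls of a Cayley graph.

\begin{df}
Let $X$ be a finite generating set for a group $G$, and let $\ball_X(n)$ be the set of products of at most $n$ elements of $X\cup X^{-1}$. The \emph{degree of commutativity} of $G$ with respect to $X$ is
$$
\dc_X(G)=\limsup_{n\to\infty}\cp(\ball_X(n)).
$$
\end{df}

Their main theorem is the following. Its growth hypothesis is what \cite{AMV} calls subexponential growth.

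\begin{thm}[Antol\'in--Martino--Ventura, \cite{AMV}]\label{thm:amv}
Suppose that $G$ is residually finite and that $|\ball_X(n+1)|/|\ball_X(n)|\to 1$. Then $\dc_X(G)>0$ if and only if $G$ is virtually abelian, and $\dc_X(G)>5/8$ if and only if $G$ is abelian.
\end{thm}

They conjectured that both hypotheses can be dropped. Tointon~\cite{T} removed residual finiteness. Under the weaker growth condition $|\ball_X(n)|^{1/n}\to 1$, he obtained the result with $\liminf$ in place of $\limsup$. He also proved the analogue for random walks on any finitely generated group, and Martino and Valiunas~\cite{MV} extended this to a class of finitely additive means on any group.

All these arguments use that a subgroup of large index has small measure. For balls this can fail. For instance, with the standard generators, the free factor $F_2$ fills about half of every large ball of the direct product $F_2\times\Z$. Accordingly, balls of exponential growth have been treated one class of groups at a time. The classes include hyperbolic groups~\cite{AMV}, graph products with suitable generators~\cite{V}, and wreath products with infinite cyclic top group~\cite{C,HKZ}.

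Our main result concerns balls in an arbitrary finitely generated group. By a \emph{random word of length $\ell$} we mean a product of $\ell$ independent uniform elements of $\ball_X(1)$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a finitely generated group which is not virtually abelian, let $X$ be a finite generating set for $G$, and let $k\geqslant 1$. Then there exist $f_1,\ldots,f_k\in G$ such that $Y=X\cup\{f_1,\ldots,f_k\}$ satisfies
$$
\cp(\ball_Y(n))\leqslant \frac{C|X|}{k}\qquad\text{for every } n\geqslant 1.
$$
In fact, independent random words $f_1,\ldots,f_k$ of length $\ell$ have this property with probability tending to $1$ as $\ell\to\infty$.
\end{thm}

The generators are chosen once, and the bound then holds at all radii, including those much larger than $\ell$. As a bound for all radii it has the optimal order in $k$, since the diagonal pairs alone give $\cp(\ball_Y(1))\geqslant 1/(2|X|+2k+1)$.

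As a consequence, both equivalences in Theorem~\ref{thm:amv} hold for all finitely generated groups once the generating set is allowed to vary.

\begin{cor}\label{cor:inf}
Let $G$ be any finitely generated group, and let $X$ range over its finite generating sets. Then,
\begin{enumerate}
\item[(i)] $\inf_X\dc_X(G)>0$ if and only if $G$ is virtually abelian;
\item[(ii)] $\inf_X\dc_X(G)>5/8$ if and only if $G$ is abelian.
\end{enumerate}
\end{cor}

Long generators distort the word metric, but this distortion is not needed. After rescaling, the new metric can be as close as we wish to any given one.

\begin{cor}\label{cor:metric}
Let $G$ be a finitely generated group which is not virtually abelian, let $X$ be a finite generating set, and let $0<\e<1$. For every sufficiently large integer $R$ there is a finite generating set $Y$ such that
$$
\ball_X(\lceil(1-\e)R\rceil)\subseteq Y\subseteq \ball_X(\lfloor(1+\e)R\rfloor)
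$$
and $\cp(\ball_Y(n))\leqslant\e$ for every $n\geqslant 1$.
\end{cor}

For a generating set which cannot be modified, we have an elementary estimate. It involves the proportion of the ball lying on its outer sphere,
$$
\beta_X(n)=1-\frac{|\ball_X(n-1)|}{|\ball_X(n)|}.
$$

\begin{thm}\label{thm:fixed}
Let $X$ be a finite generating set for a group $G$, and let $n\geqslant 1$.
\begin{enumerate}
\item[(i)] If $G$ is not virtually abelian, then $\cp(\ball_X(n))\leqslant 1-(1-\beta_X(n))^2$.
\item[(ii)] If $G$ is not abelian, then $\cp(\ball_X(n))\leqslant \frac58+\frac54\beta_X(n)$.
\end{enumerate}
\end{thm}

When $\beta_X(n)\to 0$, this gives the non-trivial implications in Theorem~\ref{thm:amv}, without residual finiteness. It also improves Tointon's $\liminf$ statement from a subsequence of radii to almost all radii (Corollary~\ref{cor:mean}).

\begin{rem}
We do not prove the conjecture of~\cite{AMV}, which asks for the value zero for every generating set. Nor do we show that the infimum in Corollary~\ref{cor:inf} is attained. For a prescribed $X$ with $|\ball_X(n)|^{1/n}\to1$, our results leave open a set of radii of density zero.
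\end{rem}

\begin{rem}
Amir, Blachar, Gerasimova and Kozma~\cite[Section~12]{ABGK} exploit the choice of generators in the opposite direction, to make a law hold with large probability in the balls of particular groups. We know of no earlier result that provides generating sets with small degree of commutativity for a general group.
\end{rem}

The proof of Theorem~\ref{thm:main} does not try to show that all subgroups of large index are sparse in $\ball_Y(n)$. Instead, changing the first letter of a word covers the ball evenly by clusters of average size $k-1$. Each cluster is a translate of a set of words of length two in the generators. A cycle of commuting pairs between two clusters yields a relation in which the translating elements do not appear. So only finitely many relations must be avoided, whatever the radius.

Section~\ref{sec:sub} deals with a prescribed generating set and proves Theorem~\ref{thm:fixed}. Section~\ref{sec:graphs} bounds the number of edges of a graph whose cycles are suitably restricted. Section~\ref{sec:main} applies this bound to the clusters, and proves Theorem~\ref{thm:main} and its two corollaries.

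\section{Groups of subexponential growth}\label{sec:sub}

Throughout, $C(g)$ denotes the centralizer of $g$ in $G$, and $1/[G:H]$ means $0$ when the index is infinite. The \emph{FC-centre} of $G$ is the normal subgroup
$$
\FC(G)=\{g\in G \ : \ [G:C(g)]<\infty\}.
$$
We will need the following standard fact in both main proofs.

\begin{lemma}\label{lem:fc}
If $G$ is finitely generated and not virtually abelian, then $\FC(G)$ has infinite index in $G$.
\end{lemma}

\begin{proof}
Otherwise $\FC(G)$ is generated by finitely many elements $g_1,\ldots,g_m$. Then $\FC(G)\cap C(g_1)\cap\cdots\cap C(g_m)$ is abelian and has finite index in $G$.
\end{proof}

The next statement is a quantitative form of the equidistribution of cosets established by Burillo--Ventura~\cite{BV} and Tointon~\cite[Theorem~1.12]{T}.

\begin{prop}\label{prop:coset}
Let $X$ be a finite generating set for $G$. For every subgroup $H\leqslant G$, every $g\in G$ and every $n\geqslant 1$,
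$$
\left|\frac{|gH\cap\ball_X(n)|}{|\ball_X(n)|}-\frac1{[G:H]}\right|\leqslant\beta_X(n).
$$
\end{prop}

\begin{proof}
For a left coset $\omega$ of $H$, let $m(\omega)$ be the proportion of $\ball_X(n)$ lying in $\omega$. Let $s(\omega)$ be the proportion lying in $\omega\setminus\ball_X(n-1)$. If $x\in X\cup X^{-1}$, then multiplication by $x$ maps $\omega\cap\ball_X(n-1)$ injectively into $x\omega\cap\ball_X(n)$. Hence
$$
m(\omega)-m(x\omega)\leqslant s(\omega).
$$
Any two cosets $\omega,\omega'$ are joined by a path without repeated vertices in the Schreier graph of $G/H$. Summing along this path gives $m(\omega)-m(\omega')\leqslant\beta_X(n)$.

If the index is finite, the average of $m$ is $1/[G:H]$. If it is infinite, $m$ vanishes on some coset. In both cases the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We follow the classical arguments of~\cite{G,N}. Write $\beta=\beta_X(n)$, and let $u,v$ be independent uniform elements of $\ball_X(n)$.

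Suppose that $G$ is not virtually abelian. By Lemma~\ref{lem:fc} and Proposition~\ref{prop:coset}, $u\notin\FC(G)$ with probability at least $1-\beta$. For each such $u$, the same proposition shows that $v\notin C(u)$ with probability at least $1-\beta$. This proves (i).

For (ii) we may assume that $\beta<1/2$. The centre of a non-abelian group has index at least $4$, and the centralizer of a non-central element has index at least $2$. So $u$ and $v$ fail to commute with probability at least
$$
\Big(\frac34-\beta\Big)\Big(\frac12-\beta\Big)\geqslant\frac38-\frac54\beta. \qedhere
$$
\end{proof}

\begin{cor}\label{cor:mean}
Let $X$ be a finite generating set for $G$, and let $c(m,N)$ be the average of $\cp(\ball_X(n))$ over $m<n\leqslant m+N$, where $m\geqslant0$ and $N\geqslant1$. Put $\eta_N=\frac1N\log|\ball_X(N)|$.
\begin{enumerate}
\item[(i)] If $G$ is not virtually abelian, then $c(m,N)\leqslant2\eta_N$.
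\item[(ii)] If $G$ is not abelian, then $c(m,N)\leqslant\frac58+\frac54\eta_N$.
\item[(iii)] If $G$ has an abelian subgroup of index $d$, then $c(m,N)\geqslant d^{-2}-2\eta_N$.
\end{enumerate}
In particular, if $|\ball_X(n)|^{1/n}\to1$ and $G$ is not virtually abelian, then for every $\e>0$ the radii with $\cp(\ball_X(n))\geqslant\e$ have upper Banach density zero.
\end{cor}

\begin{proof}
Since $1-1/x\leqslant\log x$ and growth is submultiplicative,
$$
\sum_{n=m+1}^{m+N}\beta_X(n)\leqslant\log\frac{|\ball_X(m+N)|}{|\ball_X(m)|}\leqslant N\eta_N.
$$
Now (i) and (ii) follow from Theorem~\ref{thm:fixed}. In (iii), the abelian subgroup contains a proportion at least $1/d-\beta_X(n)$ of $\ball_X(n)$, by Proposition~\ref{prop:coset}. Hence $\cp(\ball_X(n))\geqslant d^{-2}-2\beta_X(n)$. The last assertion follows from (i), because then $\eta_N\to0$.
\end{proof}

\section{Labelled graphs}\label{sec:graphs}

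This section is purely combinatorial.

\begin{df}\label{df:adm}
Let $\Gamma$ be a finite simple graph in which every vertex carries a set of one or two \emph{letters}. We call $\Gamma$ \emph{admissible} if
\begin{enumerate}
\item[(a)] no three vertices carry the same set;
\item[(b)] on every cycle of $\Gamma$, a letter carried by one vertex is also carried by another vertex.
\end{enumerate}
\end{df}

Induced subgraphs of admissible graphs are admissible. An admissible graph may have many cycles. An example is the square grid in which each vertex carries the name of its row and the name of its column. Nevertheless, admissible graphs are sparse.

\begin{prop}\label{prop:graph}
There is an absolute constant $C_0$ such that every admissible graph with $n$ vertices has at most $C_0n$ edges.
\end{prop}

As in Mader's theorem on highly connected subgraphs~\cite{M}, we prove a stronger inequality by cutting a minimal counterexample along a small separator.

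\begin{proof}
Write $e(\Gamma)$ for the number of edges and $l(\Gamma)$ for the number of letters occurring in $\Gamma$. Put
$$
\Phi(\Gamma)=e(\Gamma)+4\,l(\Gamma),\qquad B=120^6,\qquad \varphi(n)=B(4n-n^{2/3}).
$$
We show that $\Phi(\Gamma)\leqslant\varphi(n)$ for every admissible graph on $n$ vertices. This gives the result with $C_0=4B$. The inequality holds for $n=0$. Let $\Gamma$ be a counterexample with $n$ minimal.

Deleting a vertex $u$ decreases $\Phi$ by at most $\deg u+8$, while $\varphi(n)-\varphi(n-1)\geqslant3B$. So every vertex has degree at least $3B-8\geqslant2B$. In particular, $n>2B$. Deleting one vertex also shows that
$$
e(\Gamma)\leqslant\varphi(n-1)+n\leqslant5Bn.
$$

Call the \emph{volume} of a letter the sum of the degrees of the vertices carrying it. The volumes add up to at most $4e(\Gamma)\leqslant20Bn$. By (a), $n\leqslant l(\Gamma)(l(\Gamma)+1)\leqslant2\,l(\Gamma)^2$.

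Among the letters occurring in $\Gamma$, choose one of least volume, say $x$. Let $\nu$ be its volume, let $V$ be the set of vertices carrying $x$, and put $m=|V|\geqslant 1$. Then
\begin{equation}\label{eq:vol}
2Bm\leqslant\nu\leqslant\frac{20Bn}{\sqrt{n/2}}\leqslant30B\sqrt n.
\end{equation}

\smallskip
\emph{Case 1: every component of $\Gamma-V$ has at most $n/2$ vertices.}

Let the components have $n_1,n_2,\ldots$ vertices. Then $n_i^{2/3}\geqslant n_i(2/n)^{1/3}$, and so
$$
\sum_i\varphi(n_i)\leqslant B(n-m)\big(4-(2/n)^{1/3}\big)\leqslant4Bn-2^{1/3}Bn^{2/3}-3Bm.
$$
Restoring $V$ adds at most $\nu$ edges and at most $2m$ letters. By minimality, \eqref{eq:vol} and $2^{1/3}>5/4$,
$$
\Phi(\Gamma)\leqslant\sum_i\varphi(n_i)+\nu+8m\leqslant\varphi(n)-\frac B4n^{2/3}+30B\sqrt n.
$$
Since $n^{1/6}\geqslant120$, the right hand side is at most $\varphi(n)$. This is a contradiction.

\smallskip
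\emph{Case 2: some component $P$ of $\Gamma-V$ has more than $n/2$ vertices.}

Let $R$ be the subgraph induced on the vertices outside $P$, and let $r$ be the number of its vertices. Thus $m\leqslant r<n/2$.

Every edge between $P$ and $R$ has an end in $V$. A vertex of $V$ with two neighbours in $P$ would lie on a cycle on which no other vertex carries $x$, contrary to (b). So at most $m$ edges join $P$ to $R$.

Let $s$ be the number of letters occurring in both $P$ and $R$. Since $n-r\geqslant r$, concavity gives
$$
(n-r)^{2/3}+r^{2/3}-n^{2/3}\geqslant(2-2^{2/3})\,r^{2/3}\geqslant\tfrac13r^{2/3}.
$$
Therefore, by minimality,
$$
\Phi(\Gamma)\leqslant\varphi(n-r)+\varphi(r)+m-4s\leqslant\varphi(n)-\frac B3r^{2/3}+m-4s.
$$
As $\Gamma$ is a counterexample, we deduce that
\begin{equation}\label{eq:m}
m>4s\qquad\text{and}\qquad m>\frac B3r^{2/3}.
\end{equation}

Each vertex of $V$ carries a set $\{x,y\}$, possibly with $y=x$. By (a), each $y$ arises at most twice, so at least $m/2$ letters occur in $V$. By \eqref{eq:m}, more than $m/4$ of them do not occur in $P$. Each of these has volume at least $\nu\geqslant2Bm$, by the choice of $x$, and is carried only by vertices of $R$. Hence
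$$
\frac{Bm^2}{2}\leqslant2\sum_{u\in R}\deg_\Gamma u\leqslant2\big(2e(R)+m\big)\leqslant2(8Br+r)\leqslant18Br.
$$
Thus $m\leqslant6\sqrt r$, which contradicts the second inequality in \eqref{eq:m}.
\end{proof}

\section{Arbitrary groups and the proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $G$ is a finitely generated group which is not virtually abelian, and $X$ is a finite generating set. The only property of random words that we use is the following. It is a special case of the fact that lazy symmetric random walks measure the index of subgroups uniformly.

\begin{thm}[Tointon, {\cite[Theorem~1.11]{T}}]\label{thm:walk}
There is a sequence $\tau_\ell\to0$ such that, for every subgroup $H\leqslant G$ of infinite index and every $g\in G$, a random word of length $\ell$ lies in $gH$ with probability at most $\tau_\ell$.
\end{thm}

Every set of the form $pHq$ is a left coset of a conjugate of $H$, and so is its inverse. Hence, if $f$ is a random word of length $\ell$ and $H$ has infinite index, then
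\begin{equation}\label{eq:avoid}
\Pr(pf^{\pm1}q\in H)\leqslant\tau_\ell\qquad\text{for all } p,q\in G\text{ and either sign}.
\end{equation}

Fix an integer $k\geqslant2$, a non-empty finite set $A\subseteq G$, and variables $x_1,\ldots,x_k$. A \emph{label} is a formal expression of one of the forms
$$
a\,x_j^{-1}\quad(a\in A),\qquad\qquad x_i^{\pm1}x_j^{-1}\quad(i\neq j).
$$
Its \emph{support} is $\{j\}$ in the first case and $\{i,j\}$ in the second. Each variable indexed by the support occurs exactly once in the label. At most
$$
b=\max\{|A|,4\}
$$
labels have any given support. Given $f_1,\ldots,f_k\in G$, we write $\overline{\alpha}$ for the element of $G$ obtained from a label $\alpha$ by substituting $f_i$ for $x_i$.

\begin{df}\label{df:generic}
A \emph{test} is a sequence of labels $\alpha_1,\ldots,\alpha_r,\gamma_1,\ldots,\gamma_r$, with $r\geqslant2$, such that
\begin{enumerate}
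\item[(i)] $\gamma_1,\ldots,\gamma_r$ have pairwise distinct supports;
\item[(ii)] some index in $\supp\alpha_1$ lies in the support of none of the other $2r-1$ terms.
\end{enumerate}
The tuple $(f_1,\ldots,f_k)$ is \emph{generic for $A$} if its entries are distinct and, for every test,
\begin{equation}\label{eq:test}
\prod_{i=1}^r\overline{\alpha}_i^{\,-1}w_i\,\overline{\alpha}_i\neq1,
\qquad\text{where } w_i=\overline{\gamma}_i\,\overline{\gamma}_{i+1}^{\,-1}\text{ and }\gamma_{r+1}=\gamma_1.
\end{equation}
\end{df}

\begin{lemma}\label{lem:generic}
Independent random words $f_1,\ldots,f_k$ of length $\ell$ are generic for $A$ with probability tending to $1$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The trivial subgroup has infinite index, so $f_i=f_j$ has probability at most $\tau_\ell$ for $i\neq j$. Condition (i) bounds $r$, so there are finitely many tests, and their number does not depend on $\ell$. It therefore suffices to show that \eqref{eq:test} fails with probability at most $2\tau_\ell$ for each test.

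By (i), some index $j$ lies in exactly one of $\supp\gamma_1$ and $\supp\gamma_2$. Condition on all the words other than $f_j$. Then $w_1=pf_j^{\pm1}q$ with $p,q$ fixed. By Lemma~\ref{lem:fc} and \eqref{eq:avoid}, we have $w_1\in\FC(G)$ with probability at most $\tau_\ell$.

Now let $h$ be an index given by (ii), and condition instead on all the words other than $f_h$. This determines $w_1$ and the factors of the product in \eqref{eq:test} with $i\geqslant2$. Moreover, $\overline{\alpha}_1=p'f_h^{\pm1}q'$ with $p',q'$ fixed. The product is trivial only if $\overline{\alpha}_1$ conjugates $w_1$ to a specified element. This confines $\overline{\alpha}_1$ to a single right coset of $C(w_1)$. If $w_1\notin\FC(G)$, then this has conditional probability at most $\tau_\ell$, again by \eqref{eq:avoid}. Adding the two bounds gives $2\tau_\ell$.
\end{proof}

Genericity consists of finitely many conditions on $f_1,\ldots,f_k$. The next lemma shows that it controls commutation between arbitrary translates.

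\begin{lemma}\label{lem:clusters}
Suppose that $(f_1,\ldots,f_k)$ is generic for $A$. Let $L,L'$ be sets of labels and let $t,t'\in G$. Then the number of pairs $(\gamma,\alpha)\in L\times L'$ for which $\overline{\gamma}\,t$ commutes with $\overline{\alpha}\,t'$ is at most
$$
C_0\,b\,(|L|+|L'|).
$$
\end{lemma}

\begin{proof}
Suppose first that the labels in $L$ have pairwise distinct supports, and likewise for $L'$. Let $\Gamma$ be the bipartite graph on the disjoint union of $L$ and $L'$ whose edges are the pairs to be counted. Let each vertex carry its support as its set of letters. We claim that $\Gamma$ is admissible. Condition (a) of Definition~\ref{df:adm} is clear.

If (b) fails, then there is a cycle on which some index is carried by exactly one vertex. The situation is symmetric in $(L,t)$ and $(L',t')$, so we may assume that this vertex belongs to $L'$. Write the cycle as
$$
\gamma_1,\ \alpha_1,\ \gamma_2,\ \alpha_2,\ \ldots,\ \gamma_r,\ \alpha_r\qquad(\gamma_i\in L,\ \alpha_i\in L',\ r\geqslant 2),
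$$
where $\alpha_1$ is the vertex in question. These labels form a test.

The element $\overline{\alpha}_it'$ commutes with both $\overline{\gamma}_it$ and $\overline{\gamma}_{i+1}t$. So it commutes with
$$
(\overline{\gamma}_it)(\overline{\gamma}_{i+1}t)^{-1}=w_i,
$$
which means that $\overline{\alpha}_i^{\,-1}w_i\,\overline{\alpha}_i=t'w_it'^{-1}$. Since $w_1\cdots w_r=1$, we obtain
$$
\prod_{i=1}^r\overline{\alpha}_i^{\,-1}w_i\,\overline{\alpha}_i=t'(w_1\cdots w_r)t'^{-1}=1.
$$
This contradicts \eqref{eq:test}. So $\Gamma$ is admissible, and by Proposition~\ref{prop:graph} it has at most $C_0(|L|+|L'|)$ edges.

In general, partition each of $L$ and $L'$ into $b$ parts, possibly empty, so that within each part the supports are distinct. Summing the bound just proved over the $b^2$ pairs of parts gives the result.
\end{proof}

We can now prove the estimate behind Theorem~\ref{thm:main}. It assumes nothing about the set $Z$.

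\begin{prop}\label{prop:main}
Suppose that $(f_1,\ldots,f_k)$ is generic for $A$, and put $F=\{f_1,\ldots,f_k\}$. If $S,Z\subseteq G$ are non-empty finite sets with
$$
FZ\subseteq S\subseteq(A\cup F\cup F^{-1})Z,
$$
then
$$
\cp(S)\leqslant\frac{2C_0b}{k-1}.
$$
\end{prop}

\begin{proof}
For each $y\in S$ fix an expression $y=s(y)z(y)$, where $z(y)\in Z$ and $s(y)$ is either an element of $A$ or a specified $f_i^{\pm1}$. Choose a set $J(y)\subseteq\{1,\ldots,k\}$ of size $k-1$, which in the second case omits the index $i$. For $t\in S$, define the \emph{cluster}
$$
Q_t=\{y\in S \ : \ f_jz(y)=t\text{ for some } j\in J(y)\}.
$$
The $k-1$ elements $f_jz(y)$, $j\in J(y)$, are distinct and lie in $FZ\subseteq S$. So every $y\in S$ belongs to exactly $k-1$ clusters. In particular,
\begin{equation}\label{eq:size}
\sum_{t\in S}|Q_t|=(k-1)|S|.
\end{equation}

If $y\in Q_t$, then $y=s(y)f_j^{-1}t$ for some $j\in J(y)$. By the choice of $J(y)$, this has the form $y=\overline{\gamma}\,t$ for a label $\gamma$. Distinct elements of $Q_t$ necessarily have distinct labels. Hence Lemma~\ref{lem:clusters} shows that $Q_t\times Q_{t'}$ contains at most $C_0b(|Q_t|+|Q_{t'}|)$ commuting pairs, for all $t,t'\in S$.

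Summing over $t$ and $t'$ counts each commuting pair of $S^2$ exactly $(k-1)^2$ times. By \eqref{eq:size},
$$
(k-1)^2|S|^2\cp(S)\leqslant C_0b\sum_{t,t'\in S}\big(|Q_t|+|Q_{t'}|\big)=2C_0b(k-1)|S|^2. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C=12C_0$. The case $k=1$ is trivial, so let $k\geqslant2$. Take $A=\ball_X(1)$. Since $G$ is not cyclic, $|X|\geqslant2$, and hence $b\leqslant3|X|$. By Lemma~\ref{lem:generic}, independent random words $f_1,\ldots,f_k$ of length $\ell$ are generic for $A$ with probability tending to $1$.

Fix any generic tuple, and let $F=\{f_1,\ldots,f_k\}$ and $Y=X\cup F$. For every $n\geqslant1$,
$$
\ball_Y(n)=(A\cup F\cup F^{-1})\,\ball_Y(n-1).
$$
So Proposition~\ref{prop:main} applies with $S=\ball_Y(n)$ and $Z=\ball_Y(n-1)$. It gives
$$
\cp(\ball_Y(n))\leqslant\frac{6C_0|X|}{k-1}\leqslant\frac{C|X|}{k}. \qedhere
$$
\end{proof}

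\begin{proof}[Proof of Corollary~\ref{cor:inf}]
Here $G$ is any finitely generated group. If it is not virtually abelian, then the infimum is zero, by Theorem~\ref{thm:main} with $k\to\infty$. If it has an abelian subgroup of index $d$, then it has polynomial growth, and Corollary~\ref{cor:mean}(iii) gives $\dc_X(G)\geqslant d^{-2}$ for every $X$. This proves (i).

An abelian group has $\dc_X(G)=1$ for every $X$. Conversely, suppose that the infimum exceeds $5/8$. Then $G$ is virtually abelian by (i), so it satisfies the hypotheses of Theorem~\ref{thm:amv}. Therefore $G$ is abelian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
Take $A=\{1\}$, so that $b=4$, and choose $k\geqslant 2$ with $8C_0/(k-1)\leqslant\e$. By Lemma~\ref{lem:generic} there is a tuple $(f_1,\ldots,f_k)$ which is generic for $A$. Let $F$ be the set of its entries, and choose $c$ with $F\subseteq\ball_X(c)$. For $R>2c$ put
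$$
Y=F\,\ball_X(R)\,F^{-1}.
$$
This set is symmetric. Writing $g=f_1(f_1^{-1}gf_1)f_1^{-1}$, we see that
$$
\ball_X(R-2c)\subseteq Y\subseteq\ball_X(R+2c).
$$
So $Y$ contains $1$ and generates $G$, and the required inclusions hold once $R\geqslant2c/\e$. Finally, for $n\geqslant1$ we have $\ball_Y(n)=Y^n=FZ$, where $Z=\ball_X(R)F^{-1}Y^{n-1}$. Proposition~\ref{prop:main} now gives $\cp(\ball_Y(n))\leqslant\e$.
\end{proof}

\end{document}
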